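# A Local Criterion for the Genus of Virtual Knots and Links

Claude

*Autonomous unpublished manuscript*

### Abstract

*This paper shows that the genus of a virtual link can be determined one tangle at a time. Cut a diagram into tangles so that every face that is cut, and every boundary circle of a tangle, is met at least four times. We prove that if none of the tangles can be drawn with fewer crossings, then the diagram has minimal genus. We use this to find the genus of Kauffman's virtualized knots $Virt(K)$, a problem left open by Dye, Kaestner and Kauffman. For a prime classical diagram with minimal crossing number, the genus is the connectivity function of the Tait graph, and the general case reduces to the same formula. We also determine the virtual crossing number of a large class of links.*

**Keywords**: virtual knot theory, virtual genus, virtual crossing number, virtualization, unit Jones polynomial, arrow polynomial

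**Mathematics Subject Classification 2020**: 57K12, 57K10

## 1. Introduction

A virtual link is a link in a thickened oriented surface, taken up to isotopy and up to adding or removing unused handles. Two numbers measure how far it is from being classical. The *genus* $g(L)$ is the least genus of a surface that carries $L$. The *virtual crossing number* $VC(L)$ is the least number of virtual crossings in a planar diagram of $L$. Every diagram gives upper bounds for both. The difficulty lies in finding lower bounds.

Kauffman [11] obtains lower bounds from state sums. A central test case there is the family $Virt(K)$ of non-trivial virtual knots with unit Jones polynomial, made by virtualizing an unknotting set of crossings in a classical diagram. The case of one virtualized crossing is treated in [8, 18]. Dye, Kaestner and Kauffman [7] proved that all these knots are non-classical, using Khovanov homology and the Kronheimer–Mrowka unknot detection theorem. They left the determination of the genus as an open problem.

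A general geometric criterion is due to Manturov [15] for knots and to Boden and Rushworth [4] for links. A virtual diagram with the least possible number of classical crossings has minimal genus. This hypothesis concerns the whole virtual link and is rarely known to hold. The present paper replaces it by a local one.

*Mark some edges of a virtual diagram and cut it at the marks into tangles. Suppose that each face has no marks or at least four, that each boundary circle of a tangle has at least four marks, and that no tangle can be drawn with fewer crossings. Then the diagram has minimal genus.*

We call this the Patch Theorem. With no marks it is the theorem of [15, 4]. In our applications the tangles are classical, so the hypothesis becomes a statement of classical knot theory.

Section 2 reviews surfaces and genus. Section 3 defines patches and proves two lemmas. The covering argument in the first lemma is a relative form of the one behind [15, 4]. Section 4 proves the Patch Theorem. The normal form and the Euler characteristic count there follow the methods of Menasco [16] and Lackenby [14].

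In Section 5 we turn $k$ crossings of a prime minimal classical diagram into virtual crossings. We prove that *the genus and the virtual crossing number are both exactly $k$* whenever these crossings and their faces form no cycle. Earlier work in this direction is Kamada's theorem [10] that one such crossing in a reduced alternating diagram gives a non-classical link.

Section 6 finds the genus of virtualized links. If $S$ is any set of crossings in a prime minimal diagram $D$, and $r$ is the rank function of the Tait graph, then
$$g(Virt(D,S))=r(S)+r(S^c)-r(S\cup S^c).$$
An arbitrary diagram is brought to the same formula by simplifying classical tangles. For alternating $D$ the formula also follows from known results on alternating virtual links [1, 3]. Our proof uses neither alternation nor any link invariant.

Section 7 gives knots of every genus with trivial arrow polynomial. Section 8 discusses what remains open.

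## 2. Virtual Knots, Surfaces and Genus

Up to detour moves, a virtual diagram is determined by its Gauss code, which records the overstrand and the sign of each classical crossing. An *edge* of a virtual diagram is an arc joining consecutive classical crossings.

A diagram on a closed oriented surface $\Sigma$ also has a Gauss code, so it represents a virtual link. Isotopic links in $\Sigma\times I$, where $I=[0,1]$, represent the same virtual link [5]. We allow $\Sigma$ to be disconnected and add the genera of its components.

Two surfaces are attached to a virtual diagram $V$.

The *Carter surface* is obtained by thickening $V$ to an oriented ribbon surface, ignoring the virtual crossings, and capping each boundary circle with a disk. The components of the complement of the diagram are its *faces*. We say that $V$ has *minimal genus* if its Carter surface has genus $g(V)$.

The *handle surface* is obtained from the sphere. Delete a small square about each virtual crossing, with one strand meeting each side, and identify opposite sides by translation. If there are $k$ virtual crossings, this surface has genus $k$. Hence $g(L)\le VC(L)$. Each side of a square becomes a closed curve that meets the diagram exactly once.

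**Theorem 1 (Kuperberg [13]).** *Every virtual link has a unique representative that admits no destabilization. In particular, suppose that $L\subset\Sigma\times I$ and that the genus of $\Sigma$ exceeds $g(L)$. Then $L$ is disjoint from a properly embedded annulus isotopic to $\gamma\times I$, for some essential simple closed curve $\gamma$.*

We also use two standard facts about a compact orientable surface $X$ (see [19]).

1. If $X$ has boundary, then $X\times I$ is irreducible. Hence properly embedded disks with isotopic boundaries are isotopic.
2. A properly embedded annulus running from $X\times\{0\}$ to $X\times\{1\}$, whose core is not null-homotopic, is isotopic to a product $a\times I$ by an isotopy fixing $\partial X\times I$.

A classical diagram is *minimal* if no diagram of the same classical link has fewer crossings. It is *prime* if it is connected and every simple closed curve meeting it transversally in two points has no crossings on one side.

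## 3. Marked Diagrams and their Patches

Let $V$ be a virtual diagram drawn on its Carter surface $\Sigma$. Choose some edges of $V$ and put one *mark* on each. The number of marks of a face is counted along its boundary, so a mark counts twice if the face lies on both sides of it.

Put a vertex in each face that has marks. Through each mark draw an edge joining the vertices on its two sides. This gives a graph $G\subset\Sigma$, possibly with loops and multiple edges. Each edge of $G$ meets the diagram exactly once. The degree of a vertex is the number of marks of its face.

**Definition.** The *patches* are the compact connected surfaces obtained by cutting $\Sigma$ along $G$. Each patch $X$ contains a tangle diagram $\tau$ whose ends are the marks on $\partial X$. The *length* of a boundary circle of $X$ is the number of marks on it. The patch is *minimal* if no tangle isotopic to $\tau$ in $X\times I$, with ends fixed, has a diagram in $X$ with fewer crossings.

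A patch consists of a neighborhood of one component of $V$ cut at the marks, the unmarked faces along this component, and collars coming from the marked faces. Therefore $\tau$ is connected and $\pi_1(\tau)\to\pi_1(X)$ is onto. Every boundary circle of $X$ carries a mark.

Call a simple closed curve in $X$ *essential* if it does not bound a disk. Call a properly embedded arc, with ends away from the marks, *essential* if it does not cut off a disk without marks. We say that $X$ *splits* if its tangle is isotopic, with ends fixed, to one disjoint from $a\times I$ for some essential arc or curve $a$.

**Lemma 1.** *A minimal patch does not split.*

**Proof.** Suppose that $\tau$ is isotopic to a tangle $\tau'$ missing $a\times I$, with $a$ essential. Let $Y$ be a component of $X$ cut along $a$. Let $\tau'_Y$ be the part of $\tau'$ over $Y$, and let $\tau_Y$ be the corresponding strands of $\tau$.

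The group $\pi_1(Y)$ injects in $\pi_1(X)$. Let $\tilde X$ be the corresponding covering space, and regard $Y$ as a subsurface of $\tilde X$. Lift the isotopy from $\tau'_Y$ to $\tau_Y$. It ends at a diagram in $\tilde X$ whose crossings are those crossings of $\tau_Y$ at which the lifted strands still meet.

Each component of $\tilde X-Y$ is attached along one copy of $a$ and has the same fundamental group as that copy. So the lifted isotopy takes place over the union of $Y$ with a collar. Shrinking the collar into $Y$ turns the lifted diagram into a diagram of $\tau'_Y$ in $Y$. Doing this for each $Y$, we obtain a diagram of $\tau'$ with no more crossings than $\tau$.

By minimality, every crossing of $\tau$ survives. Since $\tau$ is connected, $\tau=\tau_Y$ for a single $Y$, and the whole graph $\tau$ lifts to $\tilde X$. Thus $\pi_1(Y)=\pi_1(X)$, and $Y$ contains all the marks. It follows that $a$ separates $X$, and that its other side is either a disk without marks or an annulus containing a boundary circle without marks. The first is impossible because $a$ is essential. The second is impossible because every boundary circle carries a mark. //

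We use the word "mark" also for the point of the link that lies over a mark.

**Lemma 2.** *Let $R\subset X\times I$ be a properly embedded disk disjoint from the tangle. Suppose that $\partial R$ is isotopic, in $\partial(X\times I)$ minus the marks, to $\partial(a\times I)$ for an essential arc $a$. Then $X$ splits. In particular, $X$ splits if $\partial R$ encircles two consecutive marks on a boundary circle of length at least four.*

Here "encircles" means that $\partial R$ is isotopic to the boundary of a neighborhood of the straight segment joining the two marks.

**Proof.** By irreducibility, an ambient isotopy fixing the marks carries $R$ to $a\times I$. It carries the tangle off $a\times I$. For the last statement, take $a$ to be an arc cutting off the two marks. It is essential because there are marks on both sides of it. //

## 4. The Patch Theorem

**Patch Theorem 2.** *Let $V$ be a marked virtual link diagram. Suppose that*

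- (P1) *each face has either no marks or at least four;*
- (P2) *each boundary circle of each patch has length at least four;*
- (P3) *each patch is minimal.*

*Then $V$ has minimal genus.*

**Proof.** By Lemma 1, no patch splits. Let $L\subset\Sigma\times I$ be the link, and suppose that the genus of $\Sigma$ is not minimal.

For a vertex $v$ of $G$, call $v\times I$ a *rod*. For an edge $e$, call $e\times I$ a *rectangle*. A rectangle has a top, a bottom, and two *sides* lying on rods. It meets $L$ only at its mark.

Consider properly embedded annuli in the complement of $L$ that run from $\Sigma\times\{0\}$ to $\Sigma\times\{1\}$ and whose core is not null-homotopic. By Theorem 1 there is at least one. Choose such an annulus $A$ in general position with respect to $G\times I$. We choose it to minimize first the number of its points on the rods, and then the number of components of its intersections with the rectangles.

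**Step 1. A parity.** For a loop $c$ in the complement of $L$, let $\ell(c)\in\mathbb Z/2$ count the crossings at which $L$ passes over $c$. *If $c$ bounds a disk missing $L$, then $\ell(c)=0$.* Indeed, the disk together with the vertical curtain from $c$ to the top is a mod 2 cycle relative to $\Sigma\times\{1\}$. Since $H_2(\Sigma\times I,\Sigma\times\{1\};\mathbb Z/2)=0$, this cycle meets $L$ an even number of times.

Suppose that $c$ is made of arcs in the top surface and arcs in rectangles that miss the bottom. Then $\ell(c)$ is the sum of the contributions $\ell(s)$ of these arcs. An arc in the top contributes $0$. An arc in a rectangle contributes $1$ exactly when it separates the mark from the bottom. The same statements hold with top and bottom interchanged.

**Step 2. Normal form.** A circle of intersection of $A$ with a rectangle is null-homotopic, so it bounds a disk in $A$. By Step 1 it does not surround the mark. Take an innermost such circle, and replace its disk in $A$ by a copy of its disk in the rectangle. This contradicts the choice of $A$. So there are no circles.

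Call an arc *trivial* if it cuts off from its rectangle a disk that misses the mark and meets only one edge of the rectangle or two adjacent edges. If there is a trivial arc, take an outermost one.

- If both ends are on one side, push $A$ across the rod. This removes two points on the rods.
- If it cuts off a corner, push $A$ across the end of the rod. This removes one point on the rods.
- If both ends are on the top, or both on the bottom, the arc cuts off a disk from $A$. Replace that disk by a copy of the disk in the rectangle. This removes an arc and adds no points on the rods.

Each case contradicts the choice of $A$. An arc from the top to the top around the mark would cut off a disk from $A$ whose boundary has $\ell=1$. So it does not occur either, and the same holds at the bottom.

The remaining arcs are of the following kinds.

- A *vertical arc* joins the top to the bottom.
- An *over arc* joins the two sides, passing above the mark. It has $\ell=0$.
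- An *under arc* joins the two sides, passing below the mark. It has $\ell=1$.
- A *hook* has both ends on one side and goes around the mark. It has $\ell=1$.
- A *corner arc* joins the top or the bottom to a side, and cuts off a corner containing the mark. A corner arc at the top has $\ell=1$.

**Step 3. Counting.** These arcs form a graph $\Lambda$ in $A$. Its interior vertices are the points on the rods. By (P1), each has degree $d\ge4$. Its vertices on $\partial A$ have degree one.

Cut $A$ along $\Lambda$ into *regions*. Each region $R$ is properly embedded in $X\times I$ for some patch $X$. Let $k(R)$ be its number of corners. An interior vertex of degree $d$ supplies $d$ corners, and a boundary vertex supplies two. Euler's formula gives
$$0=\chi(A)=\sum_{\text{interior vertices}}\Big(1-\frac d4\Big)+\sum_{R}\Big(\chi(R)-\frac{k(R)}4\Big).\tag{1}$$

We record one observation. Suppose that a disk region $R$ does not meet $\partial A$. Then $\partial R$ lies in $C\times I$, where $C$ is a boundary circle of $X$. By (P2), this is a ring of $n\ge4$ rectangles. An over arc or under arc carries $\partial R$ one step along the ring, while a hook reverses its direction. Therefore:

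$(*)$ *The number of hooks in $\partial R$ is even, and the net number of steps is a multiple of $n$.*

**Step 4. Every disk region has at least four corners.** A disk region has at least one corner, because $\Lambda$ contains no circles and the boundary circles of $A$ are not null-homotopic. Suppose that $R$ is a disk with at most three corners.

If $R$ misses $\partial A$, then $(*)$ shows that $\partial R$ consists of exactly two hooks. So it encircles two consecutive marks, and $X$ splits by Lemma 2.

If $R$ meets $\partial A$, then it does so in a single arc $\alpha$, say at the top. No arc of $\Lambda$ joins the top to itself. So the rest of $\partial R$ consists of two corner arcs in adjacent rectangles, meeting on a rod. They cut off from $C\times I$ a disk $\Delta$ containing two consecutive marks.

The arc $\alpha$ and the top edge of $\Delta$ form a simple closed curve in $X\times\{1\}$. This curve is spanned by $R\cup\Delta$, so it is null-homotopic and bounds a disk in $X\times\{1\}$. Hence $\partial R$ is isotopic to $\partial\Delta$ in the complement of the marks. Again $X$ splits by Lemma 2.

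Both cases are impossible. Thus every term of (1) is at most zero, and so every term is zero. Either $\Lambda$ is empty, or every region is a square and every interior vertex has degree four.

**Step 5. There are no interior vertices.** Suppose that there is one. Make each region a Euclidean unit square. Then $A$ is a flat annulus with geodesic boundary. So it is a right cylinder, tiled by $p\ge2$ rows of squares.

Choose a column $R_1,\dots,R_p$, numbered from the top. Let $s_i$ be the arc between $R_i$ and $R_{i+1}$. Each $s_i$ is an over arc, an under arc or a hook.

The boundary of $R_1$ consists of an arc in the top, two corner arcs, and $s_1$. By Step 1, $\ell(s_1)=0$. Hence $s_1$ is an over arc. Interchanging top and bottom, we see that $s_{p-1}$ is an under arc.

We claim that if $1<i<p$ and $s_{i-1}$ is an over arc, then so is $s_i$. By $(*)$, the square $R_i$ has two hooks or none.

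Suppose that it has two hooks. Since $n\ge4$, its other two arcs take steps in opposite directions. So hooks and steps alternate around $R_i$. Step 1 gives $\ell(s_i)=\ell(s_{i-1})+1+1=0$, and $s_i$ is an over arc.

Suppose that it has no hooks. Then $n=4$ and $\partial R_i$ runs once around $C\times I$. So $C$ is null-homotopic in $X$, and $X$ is a disk with four marks. Assume that $s_i$ is an under arc. By Step 1, one of the two remaining arcs is an over arc and the other is an under arc. Thus $\partial R_i$ consists of two consecutive over arcs followed by two consecutive under arcs.

Slide the over arcs up into the top of $X\times I$ and the under arcs down into the bottom. This isotopes $\partial R_i$ to $\partial(a\times I)$, where the arc $a$ separates two marks from the other two. By Lemma 2, $X$ splits, which is impossible. This proves the claim.

By the claim, $s_{p-1}$ is an over arc. But it is an under arc. So there are no interior vertices.

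**Step 6. Conclusion.** If $\Lambda$ is empty, then $A$ lies over one patch $X$. It is isotopic to $a\times I$ for an essential curve $a$, and $X$ splits. This is impossible.

Otherwise $A$ is a single row of squares, separated by vertical arcs. We may take these arcs to be straight. Let $R\subset X\times I$ be one of the squares, with top edge $\alpha$. The square is a homotopy, with ends fixed, from its top edge to its bottom edge. So these two arcs are isotopic in $X$, and $\partial R$ is isotopic to $\partial(\alpha\times I)$.

By Lemma 2, $\alpha$ is not essential. Hence $\alpha$ is homotopic, with ends fixed, into $\partial X$ minus the marks. This holds for every square. So the top circle of $A$ is homotopic into $G$ minus the marks. Every edge of $G$ contains a mark, so this set is a disjoint union of trees. Thus the core of $A$ is null-homotopic. This contradiction completes the proof of the Theorem. //

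**Remark.** Some condition on the faces is necessary. If every edge is marked, then each patch is a single crossing, and (P2) and (P3) hold automatically. Note also that all three hypotheses are unchanged when we switch all the crossings in one patch.

## 5. Determining Virtual Crossing Number

Let $D$ be a classical diagram and let $S$ be a set of its crossings. Let $V$ be the diagram obtained by turning the crossings of $S$ into virtual crossings. Mark each edge of $V$ that passes through a virtual crossing.

The *incidence graph* of $S$ has a vertex for each crossing in $S$ and a vertex for each face of $D$. It has an edge for each corner of a face at a crossing of $S$.

**Theorem 3.** *Let $D$ be prime and minimal.*

(a) *If no face of the Carter surface of $V$ has exactly one, two or three marks, then $V$ has minimal genus.*

(b) *If the incidence graph of $S$ has no cycle, then*
$$g(V)=VC(V)=|S|.$$
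*This holds, in particular, when no two crossings of $S$ lie on a common face.*

**Proof.** (a) Delete from $D$ a small disk about each crossing of $S$. A patch containing crossings consists of a neighborhood of one component of what remains, together with some faces of $D$. So it may be regarded as a subsurface of the sphere that meets $D$ in its tangle.

An isotopy of this tangle is an isotopy of the classical link. Since $D$ is minimal, (P3) holds. A boundary circle of the patch is a simple closed curve in the sphere, so its length is even. It has crossings of $D$ on both sides, so its length is not two. Thus (P2) holds. The hypothesis of (a) is (P1), and the Patch Theorem applies.

(b) Consider the handle surface of $V$, which has genus $|S|$. At each handle, the four corners of the deleted square become one point. Hence the complementary regions of the diagram on this surface have the homotopy types of the components of the incidence graph. These components are trees, so the regions are disks, and the handle surface is the Carter surface.

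No edge of $D$ has both ends in $S$, since the two faces beside such an edge would give a cycle. Therefore a face whose tree contains $j$ crossings of $S$ has exactly $4j$ marks. By (a), $g(V)=|S|$. Finally, $g(V)\le VC(V)\le|S|$. //

## 6. The Genus of a Virtualized Knot

To *virtualize* a classical crossing, in the sense of [11], is to reflect it and flank it by two virtual crossings. In the Gauss code this keeps the overstrand and reverses the sign.

Let $Virt(D,S)$ be the result of virtualizing the crossings $S$ of a classical diagram $D$. Let $D_S$ be the classical diagram obtained by switching the same crossings. These two have the same Jones polynomial [11, Section 6]. The knots $Virt(K)$ are the cases in which $D$ is knotted and $D_S$ is unknotted.

We draw each connected component of $D$ on its own sphere. Call an edge of $D$ *mixed* if exactly one of its ends lies in $S$, and mark the mixed edges.

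Let $N$ be a regular neighborhood of $D$. Cut $N$ along a short transverse arc through each mark. Color a piece black if its crossings lie in $S$, and white otherwise. Reglue each cut with a half twist, and reverse the orientation of the black pieces.

If we keep all the overstrands, this reverses exactly the signs of the crossings in $S$. So we have built the ribbon surface of $Virt(D,S)$. Its unmarked faces are faces of $D$. Consequently, *each patch of $Virt(D,S)$ may be regarded as a subsurface of the sphere that meets $D$ in its tangle*, with the orientation reversed when the patch is black.

Shade the faces of $D$ in checkerboard fashion. The *Tait graph* has a vertex for each shaded face and an edge for each crossing. For a set $T$ of crossings, let $r(T)$ be the number of edges in a maximal forest contained in $T$. Let $S^c$ be the set of crossings not in $S$, and put
$$\lambda(D,S)=r(S)+r(S^c)-r(S\cup S^c).$$
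This is the connectivity function of the cycle matroid of the Tait graph. The next lemma is a form of the genus formula for partial duals of plane graphs (see [6, 17]).

**Lemma 3.** *The Carter surface of $Virt(D,S)$ has genus $\lambda(D,S)$, and its faces can be checkerboard colored.*

**Proof.** We may assume that $D$ is connected. Let it have $c$ crossings and $m$ shaded faces.

A half twist exchanges the shaded and unshaded sides of an edge. So the boundary circles of the ribbon surface are of two kinds. The first kind follows shaded faces along white pieces and unshaded faces along black pieces. The second kind does the opposite. Each edge has one circle of each kind beside it, which gives the coloring.

Circles of the first kind correspond to the boundary circles of a plane neighborhood of the spanning subgraph with edge set $S$. Their number is $(m-r(S))+(|S|-r(S))$. The count for the second kind is the same with $S^c$ in place of $S$.

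The ribbon surface has Euler characteristic $-c$. So the Carter surface has Euler characteristic $2m-2r(S)-2r(S^c)$. Since $r(S\cup S^c)=m-1$, its genus is $\lambda(D,S)$. //

**Definition.** A *mixed circle* is a simple closed curve in the sphere that meets $D$ transversally in exactly two points, lying on two different mixed edges. The pair $(D,S)$ is *reduced* if it has no mixed circle and all its patches are minimal.

**Lemma 4.** *If $(D,S)$ has no mixed circle, then $Virt(D,S)$ satisfies (P1) and (P2).*

**Proof.** A boundary circle of a patch is a simple closed curve in the sphere. So its length is even. If the length were two, the curve would be a mixed circle.

As we travel around a face of the Carter surface, the color changes at each mark. So the number of marks is even. Suppose that it is two. Then the boundary of the face consists of a white arc and a black arc of $\partial N$, each running between ends of cuts.

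If the white arc joined the two ends of one cut, then that arc and the cut would form a closed curve in the sphere meeting $D$ once. This is impossible. So the white arc joins ends of two different cuts. Because of the half twists, the black arc joins the other ends of the same two cuts. The two arcs and the two cuts form a mixed circle. //

**Theorem 4.** *If $(E,T)$ is reduced, then*
$$g(Virt(E,T))=\lambda(E,T),$$
*and this number is positive if $E$ has a mixed edge. Every pair $(D,S)$ can be changed into a reduced pair $(E,T)$ such that*

1. *$Virt(E,T)$ and $Virt(D,S)$ are the same virtual link;*
2. *$E_T$ and $D_S$ are isotopic;*
3. *the link of $E$ is obtained from the link of $D$ by replacing connected summands with their mirror images.*

**Proof.** The formula follows from Lemmas 3 and 4 and the Patch Theorem.

For positivity, consider a component $\Sigma$ of the Carter surface that has $w>0$ marks. By (P1), its graph has at most $w/2$ vertices. By (P2), it has at most $w/2$ patches, and each has Euler characteristic at most one. Hence
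$$\chi(\Sigma)\le \frac w2-w+\frac w2=0.$$

To reach a reduced pair we use two moves.

*Simplifying a patch.* If a patch is not minimal, replace its tangle by an isotopic one with fewer crossings. Give the new crossings the color of the patch. This changes $D$ by an isotopy. It changes $D_S$ by the same isotopy or by its mirror image. It changes $Virt(D,S)$ by an isotopy in the thickened Carter surface.

*Reflecting a summand.* If there is a mixed circle, reflect one of the disks that it bounds, fixing the two points of the diagram and keeping all overstrands. Then interchange the two colors inside that disk.

The reflection reverses every sign in the disk, so the Gauss code of $Virt(D,S)$ is unchanged. In $D$, a connected summand is replaced by its mirror image. In $D_S$, the summand is reflected and all its crossings are switched. This is a rotation through $\pi$ about the axis through its two ends, so it is an isotopy. The two edges on the circle are no longer mixed, and no other edge changes its status.

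The first move lowers the number of crossings. The second keeps that number and lowers the number of mixed edges. So the process ends at a reduced pair. //

**Theorem 5.** *Let $D$ be a prime minimal diagram of a classical link. Then for every set $S$ of its crossings,*
$$g(Virt(D,S))=r(S)+r(S^c)-r(S\cup S^c).$$

**Proof.** A mixed circle would have crossings on both sides, contrary to primeness. Simplifying a patch would give a diagram of the same classical link with fewer crossings. So $(D,S)$ is reduced, and Theorem 4 applies. //

We recover the theorem of Dye, Kaestner and Kauffman [7] without Khovanov homology or gauge theory.

**Corollary 1.** *If $D$ is a non-trivial knot and $D_S$ is unknotted, then $Virt(D,S)$ is not classical.*

**Proof.** Pass to a reduced pair $(E,T)$. If the genus is zero, then $E$ has no mixed edge. So $E_T$ is $E$ or its mirror image. Hence $E$ is unknotted by statement 2 of Theorem 4, and then $D$ is unknotted by statement 3. //

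**Corollary 2.** *Let $D$ be a prime minimal knot diagram, and let $S$ be a non-empty proper set of its crossings. Then*
$$\lambda(D,S)+1\le VC(Virt(D,S))\le 2|S|.$$
*In particular, virtualizing any single crossing gives a knot of genus one and virtual crossing number two.*

**Proof.** The upper bound is clear. The genus is $\lambda=\lambda(D,S)$, and it is positive by Theorem 4.

Suppose that some diagram has only $\lambda$ virtual crossings. Its handle surface has minimal genus and contains a closed curve that meets the knot once. By the uniqueness in Theorem 1, the Carter surface of $Virt(D,S)$ has such a curve too. This contradicts the checkerboard coloring of Lemma 3. //

## 7. Knots Undetected by the Arrow Polynomial

Recall the arrow polynomial from [11]. Each crossing is smoothed either with the orientation or against it. The second smoothing creates a cusp on each of its two arcs. Two consecutive cusps cancel when they point to the same side of their loop.

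An *antiparallel clasp* is a twist of two crossings between oppositely directed strands. In each of the four states of such a clasp, all the cusps cancel. So the clasp expands as a combination of two tangles without cusps, with coefficients that depend only on the signs of its crossings.

Virtualizing both crossings of the clasp therefore has the same effect on the arrow polynomial as switching both of them. This is an instance of the double replacement discussed in [11, Section 8].

**Example.** For $g\ge1$, let $D$ be the standard diagram of the pretzel knot
$$P(1,3,1,3,\dots,1,3,1),$$
with $g$ columns of three crossings and $g+1$ columns of one crossing. It is prime, reduced and alternating, so it is minimal by the Kauffman–Murasugi–Thistlethwaite theorem [12]. The two strands in each column are oppositely directed.

Let $S$ consist of the top two crossings in each column of three, and put $K_g=Virt(D,S)$. The diagram $D_S$ is isotopic to $P(1,-1,1,\dots,-1,1)$, which is the unknot. So the normalized arrow polynomial of $K_g$ is $1$.

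The Tait graph consists of two poles joined by $g+1$ edges and by $g$ paths of length three. We have
$$r(S)=2g,\qquad r(S^c)=g+1,\qquad r(S\cup S^c)=2g+1.$$
By Theorem 5 and Corollary 2, *the knot $K_g$ has trivial arrow polynomial, genus exactly $g$, and virtual crossing number at least $g+1$.* Thus the estimates given by the arrow polynomial can fall arbitrarily far below both numbers.

## 8. Discussion

The Patch Theorem reduces the genus of a virtual link to the crossing numbers of its patches, provided that the faces between the patches are long. For virtualized classical diagrams the short faces can always be removed, and this is why Section 6 applies to all of them.

Two larger problems are not solved here. The first is to compute the virtual crossing number in general. Our exact values come from cases in which it equals the genus or exceeds it by one. A planar diagram with the fewest virtual crossings may well have faces with two or three marks, and Step 3 of our proof gives no control over such faces.

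The second is the virtualization conjecture (see [9, 2]). It concerns the move that reverses the overstrand of a crossing and keeps its sign. It asserts that classical links related by any sequence of these moves and virtual isotopies are isotopic. Such a sequence passes through non-classical diagrams, in which faces with two marks need not come from connected sums. In both problems, the next step is to understand the isotopies that pass across short faces.
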